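\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Pointwise Minimum of Piecewise Linear Functions:\\[1mm]
Sort Once, Then Halve and Prune}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Blauth, Held, M\"uller, Schlomberg,
Traub, Tr\"obst, and Vygen: $O(m\log n)$ time suffices to find the pointwise
minimum of $n$ piecewise linear functions that have $m$ breakpoints altogether.

After sorting the segments by slope, the algorithm repeats a single step. It
halves an interval and, among the segments that span a half, discards those that
are not needed for their minimum. The running time follows from a short count,
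whose only geometric input is that two lines cross at most once. Neither
continuity nor general position is assumed.
\end{abstract}

\section{Introduction}

This note is about a basic operation in routing with time-dependent travel times.
If the arrival time along each of several routes is a piecewise linear function of
the departure time, then the earliest arrival time is the pointwise minimum of
these functions. Blauth et al.~\cite[Theorem~7]{Blauth} showed how to compute it in
$O(m\log n)$ time. We give a self-contained proof of this theorem with a simpler
algorithm.

\subsection{Problem description}

A \emph{segment} is an affine function restricted to a non-empty interval, its
\emph{domain}. Intervals may be open, closed, half-open, unbounded, or single
points. A \emph{piecewise linear function} on an interval $D$ is given by a
left-to-right list of segments whose domains partition $D$.

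An \emph{instance} consists of $n\ge2$ such functions
$f_1,\dots,f_n\colon D\to\mathbb{R}$ with $m$ segments in total. We ask for
$f:=\min\{f_1,\dots,f_n\}$ in the same format. Arithmetic operations and
comparisons take unit time.

For the arrival time functions of \cite{Blauth}, the number of segments equals the
number of breakpoints. In general the two numbers agree up to a constant factor if,
as there, every function is counted with at least one breakpoint.

\subsection{Outline and contributions}

In Section~\ref{sec:lines} we recall the standard scan that finds the minimum of
lines sorted by slope. In Section~\ref{sec:algorithm} we apply it from top to
bottom in a binary hierarchy of intervals, and this is the whole algorithm. In
Section~\ref{sec:time} we count the surviving segments (Lemma~\ref{lem:count}) and
obtain the result (Theorem~\ref{thm:main}).

The two earlier proofs, outlined below, first distribute the input among specially
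chosen groups, then compute the minimum of each group, and finally combine these
partial minima. To combine them quickly, one proof needs a batched sorting
procedure and the other a bound on Davenport--Schinzel sequences. Our algorithm
forms no such groups and has nothing to combine: after the initial sorting it only
copies lists and deletes from them. Both tools therefore become unnecessary.

\subsection{Related work}

The pointwise minimum is also called the lower envelope. For $n$ line segments it
has $O(n\alpha(n))$ pieces, where $\alpha$ is the inverse Ackermann function. This
follows from the bound of Hart and Sharir \cite{HS} on Davenport--Schinzel
sequences, and it is tight \cite{WS}. Merging the functions in pairs solves our
problem in $O(m\alpha(m)\log n)$ time; see \cite{AS}. Lu \cite{Lu} gave a simple
algorithm that takes $O(m+nq)$ time if the output has size $q$.

Hershberger \cite{Hershberger} computed the envelope of $n$ line segments in
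$O(n\log n)$ time. He uses an interval tree to form $O(\log n)$ groups, shows that
envelopes within a group have linear size, and computes them by pairwise merging.
He then merges the envelopes of the groups, bounding the cost by the theorem of Hart
and Sharir. The $O(m\log n)$ bound can be derived from his result by cutting $D$
into chunks with about $n$ breakpoints each.

Blauth et al.~\cite{Blauth} work on such chunks and build a binary hierarchy of
intervals on each. They assign sets of functions to the intervals so that the sets
above any leaf partition the input, and they compute the minimum of each set. Then
they cut these minima at the leaves, regroup the pieces, sort them again, and
compute a second round of minima. A separate lemma on sorting many overlapping sets
is used in both rounds.

We take the chunks and the hierarchy, which is that of a segment tree, from
\cite{Blauth}. Lemma~\ref{lem:scan} is the dual of the convex hull scan of Graham
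and Andrew \cite{Graham,Andrew}; a version of it is also used in \cite{Blauth}.
Handing lines down a hierarchy is familiar from the Li-Chao tree \cite{Li}, which
answers queries at $C$ fixed points and spends $O(\log^2 C)$ time per segment.
Thinning out the objects that span an interval before subdividing it is a known
device in offline algorithms; see, e.g., Eppstein \cite{Eppstein}. The proof of
Lemma~\ref{lem:count} uses the pair counting of K\H{o}v\'ari, S\'os, and Tur\'an
\cite{KST}, together with a division into blocks as is usual for
Davenport--Schinzel sequences \cite{AS}. What appears to be new is that top-down
pruning alone achieves the $O(m\log n)$ bound.

\section{Computing the pointwise minimum}

\subsection{The minimum of affine functions}\label{sec:lines}

Two affine functions \emph{cross in} an interval $I$ if they have different slopes
and agree at a point of $I$. They cannot cross in two disjoint intervals.

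\begin{lemma}\label{lem:scan}
Let $I$ be a non-empty interval, and let $r\ge1$ affine functions be given in order
of non-increasing slope. In $O(r)$ time we can compute their minimum on $I$,
together with a sublist that has the same minimum on $I$ and in which any two
functions cross in $I$.
\end{lemma}

\begin{proof}
Keep only one lowest function of each slope, and process the functions in order. We
store the segments of the current minimum on $I$ on a stack, with the rightmost on
top, starting with the first function. The next function $g$ has a smaller slope
than all earlier ones. Hence the set $T\subseteq I$ on which $g$ is strictly below
the current minimum is a possibly empty final part of $I$. Pop the top segment as
long as $g$ is strictly below it on its whole domain. Then cut off the part of the
top segment, if any, that lies strictly above $g$. This removes exactly the part
over $T$. If $T\neq\emptyset$, push $g|_T$.

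Each function is pushed and popped at most once, so the total time is $O(r)$. The
sublist consists of the functions on the final stack. Any two of them have different
slopes, and each attains the minimum somewhere in $I$. Their difference is thus
non-positive at some point of $I$ and non-negative at some point of $I$, so they
cross in $I$.
\end{proof}

\subsection{Halving and pruning}\label{sec:algorithm}

Each $f_i$ partitions $D$ into intervals. Together these partitions make at most
$m-n$ cuts, so their common refinement consists of at most $m$ intervals, which we
call \emph{cells}.

Let $k:=\lceil\log_2 n\rceil$. For $h=0,\dots,k$, divide the cells from left to
right into runs of $2^h$ cells, where the last run may be shorter. The union of a
run is an \emph{$h$-interval}. Note that
\begin{equation}\label{eq:number}
\text{apart from the leftmost one, there are at most $m/2^h$ many $h$-intervals.}
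\end{equation}
For $h<k$, every $h$-interval lies in one $(h+1)$-interval, its \emph{parent}, and
a parent has at most two children. A segment \emph{meets} $I$ if its domain
intersects $I$, and it \emph{spans} $I$ if its domain contains~$I$.
Algorithm~\ref{alg:min} computes a list $L_I$ of input segments for every interval
$I$ of this hierarchy.

\begin{algorithm}[htb]
\caption{Computing the pointwise minimum.\label{alg:min}}
\textbf{Input:} piecewise linear functions $f_1,\dots,f_n\colon D\to\mathbb{R}$\\
\textbf{Output:} $f=\min\{f_1,\dots,f_n\}$
\begin{algorithmic}[1]
\State For each $k$-interval $I$, let $L_I$ list the segments that meet $I$, by
       non-increasing slope\label{line:init}
\For{$h=k,k-1,\dots,0$ and each $h$-interval $I$}
  \State If $h<k$, let $L_I$ be the sublist of the parent's list formed by the
         segments that meet $I$\label{line:copy}
  \State Apply Lemma~\ref{lem:scan} to the segments in $L_I$ that span $I$ (if any),
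         and delete from $L_I$ those that it discards\label{line:prune}
\EndFor
\State \Return the minima found in line~\ref{line:prune} for the cells, from left to
       right
\end{algorithmic}
\end{algorithm}

From now on, $L_I$ denotes the list after line~\ref{line:prune}. Let $N_h$ be the sum
of $|L_I|$ over all $h$-intervals~$I$.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:min} computes $f$ in $O(m\log n+N_1+\dots+N_k)$ time. Moreover,
$N_k\le 2m$.
\end{lemma}

\begin{proof}
For $x\in I$, the least value at $x$ of a segment in the list of $I$ is $f(x)$. This
holds after line~\ref{line:init} and is preserved by lines~\ref{line:copy}
and~\ref{line:prune}. A segment that meets a cell spans it, so the output is correct.

Merging the $n$ sorted lists of cuts takes $O(m\log n)$ time and yields the cells,
as well as the first and last cell of each segment. At most $n$ segments extend
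across any boundary between consecutive $k$-intervals. By \eqref{eq:number}, the
lists in line~\ref{line:init} therefore have total length at most $m+nm/2^k\le 2m$.
In particular, $N_k\le2m$. Every cell is met by $n$ segments, so each of these lists
has length at most $n2^k\le 2n^2$. Hence we can build, sort, and prune all of them in
$O(m\log n)$ time.

All later lists are sublists of these and need no sorting. For $h<k$, the time spent
on an $h$-interval is linear in the length of its parent's list, which is non-empty.
This gives $O(N_{h+1})$ time for all $h$-intervals together.
\end{proof}

\subsection{Counting the surviving segments}\label{sec:time}

A segment can be passed to both children, so $N_h$ can grow as $h$ decreases.
However, it grows by at most $3m$ while $h$ is halved.

\begin{lemma}\label{lem:count}
Let $1\le h<k$ and $j:=\min\{2h,k\}$. Then $N_h\le N_j+3m$.
\end{lemma}

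\begin{proof}
We count the pairs $(s,I)$ in which $I$ is an $h$-interval and $s\in L_I$. If $s$
does not span $I$, then $I$ is the first or the last $h$-interval that $s$ meets.
There are at most $2m$ such pairs. Call the other pairs \emph{spanning}. For a
spanning pair $(s,I)$, let $J$ be the $j$-interval containing $I$.

\smallskip
\textbf{Case 1:} There is no spanning pair $(s,I')$ with $I'\subseteq J$ to the left
of $I$. Then $(s,J)$ determines $I$. Since $s\in L_I\subseteq L_J$, this case occurs
at most $N_j$ times.

\smallskip
\textbf{Case 2:} There is such a pair $(s,I')$; fix one. Then $(I',I)$ determines
$s$. Indeed, two segments that form spanning pairs with both $I'$ and $I$ would, by
Lemma~\ref{lem:scan}, cross in both of these disjoint intervals. By
\eqref{eq:number} there are at most $m/2^h$ choices for $I$. For each of them there
are at most $2^{j-h}\le 2^h$ choices for $I'$. So this case occurs at most $m$ times.
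\end{proof}

It remains to sum a geometric series.

\begin{theorem}[Blauth et al.~\cite{Blauth}]\label{thm:main}
Given $n\ge2$ piecewise linear functions on an interval $D$ with $m$ segments in
total, we can find their pointwise minimum in $O(m\log n)$ time.
\end{theorem}

\begin{proof}
For $1\le h\le k$, let $d(h)$ be the number of integers $i\ge0$ with $2^ih<k$. This
is the number of times we must double $h$ to reach at least $k$. Applying
Lemma~\ref{lem:count} that many times gives
\[
N_h\ \le\ N_k+3m\,d(h)\ \le\ 2m+3m\,d(h).
\]
A fixed $i$ is counted in $d(h)$ for at most $k/2^i$ values of $h$. Therefore
\[
\sum_{h=1}^k N_h\ \le\ 2mk+3m\sum_{i\ge0}\frac{k}{2^i}\ =\ 8mk\ =\ O(m\log n),
\]
and Lemma~\ref{lem:correct} completes the proof.
\end{proof}

Redundant breakpoints in the output can be removed by one further linear scan.

\section{Conclusions}

Sorting by slope once and pruning from top to bottom is enough to compute the
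pointwise minimum in $O(m\log n)$ time. The algorithm is deterministic and uses only
lists and a stack. It also reproves Hershberger's $O(n\log n)$ bound for $n$
non-vertical line segments in the plane: extend each of them to both sides by a
common, sufficiently large constant value, and apply Theorem~\ref{thm:main} with
$m=3n$.

\end{document}
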